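\documentclass[aps,nofootinbib,prd,onecolumn,notitlepage,11pt]{revtex4-1}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\allowdisplaybreaks[4]

\begin{document}

\title{Bulk Euclidean actions of rotating and charged black holes in teleparallel theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The actions of the teleparallel equivalents of General Relativity are volume integrals that depend on a flat connection. For the Schwarzschild black hole, the usual connections give either zero or twice the Gibbons--Hawking value, and agreement is restored by keeping only a flux at infinity. We show that the volume integral itself equals the Gibbons--Hawking action, with no boundary term and no subtraction, if the connection is regular on the future horizon, has the standard fall-off and obeys a local gauge condition. In the nonmetricity theory the affine coordinates must be harmonic. In the torsion theory the frame must be divergence-free up to a common factor. The equality holds off-shell for stationary, asymptotically flat black holes in any dimension $D\geq4$. We construct both connections for static spherically symmetric black holes with arbitrary radial profiles, and in closed form for all nonextremal Kerr--Newman black holes, where the two Lagrangians agree pointwise. For Myers--Perry black holes with arbitrary spins, we find the exact parameter range in which the separable harmonic coordinates define a regular connection.
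\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The thermodynamics of a black hole follows, at leading semiclassical order, from the value of its Euclidean action. In General Relativity (GR), with Newton's constant set to one, the gravitational part is \cite{York,GH}
\begin{equation}\label{eq:GH}
 S_{GH}=-\frac{1}{16\pi}\int_{\cal M}\dd^Dx\sqrt{g}\,\mathring{R}
 -\frac{1}{8\pi}\int_{\partial{\cal M}}\dd^{D-1}y\sqrt{\gamma}\,\bigl(K-K^{(0)}\bigr)\,.
\end{equation}
A ring denotes Levi-Civita quantities, $K$ is the trace of the extrinsic curvature of a distant boundary, and $K^{(0)}$ is its flat-space counterpart. A Schwarzschild black hole of mass $m$ and inverse temperature $\beta=8\pi m$ has $S_{GH}=\beta m/2$.

The same field equations follow from Lagrangians quadratic in the torsion or in the nonmetricity of a flat connection. These are the teleparallel and symmetric teleparallel equivalents of GR, called TEGR and STEGR \cite{AP,NesterYo}. They need no boundary term for the variational principle, and a suitable connection makes their actions finite. One may therefore hope to obtain the free energy by integrating the Lagrangian and doing nothing else. The difficulty is that the field equations leave the connection undetermined, while the integral depends on it.

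The quasilocal version of the computation, in which the integral is replaced by a flux at infinity, is known to reproduce GR \cite{OshitaWu,KPZ,BJK}. The volume integral has been more troublesome. Kuntz, Paci and Zanusso \cite{KPZ} found that in STEGR it vanishes for Schwarzschild with the natural reference connection. They recovered $\beta m/2$ by a minimization followed by a subtraction, which they regard as a qualitative method. In TEGR, the connection of Kr\v{s}\v{s}\'ak and Pereira \cite{KP} gives $\beta m$,\footnote{Ref.~\cite{KPZ} quotes $\beta m/2$ for this integral. Our evaluation in Sect.~\ref{sect:comparison} gives $\beta m$, in agreement with Refs.~\cite{Krssak,Stano,KS}.} a doubling also met in STEGR \cite{BJHK}, and the canonical frame gives zero \cite{Stano,KS}. Recently Kr\v{s}\v{s}\'ak and Stano \cite{KS} showed, for Schwarzschild in TEGR, that a fall-off condition on the torsion fixes the quasilocal action. They attributed its mismatch with the volume integral to the central singularity, and concluded in favor of the quasilocal action.

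For a single metric, one can tune the connection to get any number, as Beltr\'an Jim\'enez and Koivisto have stressed \cite{BJK}. What is needed is a rule that makes no reference to the answer and works for whole classes of black holes. In this paper we give such a rule for both theories. We prove that it makes the volume integral equal to $S_{GH}$, and we solve it for static spherical metrics in any dimension and for the Kerr--Newman family. In STEGR we also solve it for Myers--Perry metrics, in a range that we determine exactly.

The gauge conditions that we use have a long history. One is de Donder's, whose horizon-penetrating solution for Kerr--Newman is due to Cook and Scheel \cite{CookScheel}. The other is part of Nester's condition for special orthonormal frames \cite{Nester}, which Dimakis and M\"uller-Hoissen related to the Dirac equation in three dimensions \cite{DMH}. To our knowledge, their effect on the bulk action has not been noticed, and the Kerr--Newman frame and the Myers--Perry criterion below are new.

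In Sect.~\ref{sect:quasilocal} we reduce the difference between the bulk action and $S_{GH}$ to a horizon integral. Sect.~\ref{sect:bulk} contains the prescription and its application to static black holes. Rotating black holes are treated in Sects.~\ref{sect:KN} and~\ref{sect:MP}, and two technical proofs are given in the appendices.

\section{Quasilocal framework}\label{sect:quasilocal}

We first fix the class of geometries and connections. No field equations are used in this section.

\subsection{Stationary black holes and the Euclidean action in GR}

By a stationary black hole we mean a smooth Lorentzian metric on $\mathbb{R}\times\Sigma$, in dimension $D\geq4$, with the following properties. The slice $\Sigma$ is connected, has a compact boundary $H$, and is compact apart from one asymptotically flat end. If $v$ is the coordinate on $\mathbb{R}$, then $\partial_v$ is a Killing vector. The boundary $\mathbb{R}\times H$ is a future Killing horizon, with area $A$, surface gravity $\kappa>0$ and generator
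\begin{equation}
 k=\partial_v+k_{\rm rot}\,,
\end{equation}
where $k_{\rm rot}$ is a Killing vector tangent to $\Sigma$ and to $H$.

Far away there are coordinates $(t,x^i)$, with $t-v$ and $x^i$ independent of $v$, in which $h_{\mu\nu}=g_{\mu\nu}-\eta_{\mu\nu}$ has the standard form \cite{MP}
\begin{equation}\label{eq:far}
 h_{tt}\simeq\frac{\mu}{r^{D-3}}\,,\qquad
 h_{ij}\simeq\frac{\mu\,\delta_{ij}}{(D-3)\,r^{D-3}}\,,\qquad
 h_{ti}\simeq0\,,\qquad
 \mu=\frac{16\pi m}{(D-2)\,\omega}\,.
\end{equation}
Here $r=|x|$, $\omega$ is the area of the unit $S^{D-2}$, and the omitted terms are $O(r^{2-D})$. In all asymptotic estimates, each derivative is understood to improve the decay by one power.

A time-independent scalar is unchanged by the rotation $t=-i\tau$. Its integral over the Euclidean section is $\beta\int_\Sigma\dd^{D-1}x\sqrt{-g}\,(\cdots)$, with $\beta=2\pi/\kappa$. For rotating black holes this refers to the usual complex section \cite{GH,BMY}, with the flat reference matched to the boundary to the accuracy of \eqref{eq:far}. On a large sphere, writing $h_{ij}\simeq\psi\,\delta_{ij}$, the leading term is
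\begin{equation}
 K-K^{(0)}\simeq-\frac12\partial_rh_{tt}+\frac{D-2}{2}\,\partial_r\psi=-\frac{\mu}{2r^{D-2}}\,.
\end{equation}
Hence \eqref{eq:GH} takes the familiar form
\begin{equation}\label{eq:GHvalue}
 S_{GH}=-\frac{\beta}{16\pi}\int_\Sigma\dd^{D-1}x\sqrt{-g}\,\mathring{R}+\frac{\beta m}{D-2}\,.
\end{equation}

\subsection{Euclidean action in teleparallel theories}

The two theories can be treated together \cite{GTQG}. Take a flat connection with parallel coframe $e^a$ and dual frame $E_a$, so that $\Gamma^\alpha{}_{\beta\mu}=E_a{}^\alpha\partial_\mu e^a{}_\beta$, and set $L=\Gamma-\mathring{\Gamma}$. Contracting its vanishing curvature gives
\begin{equation}\label{eq:identity}
 0=\mathring{R}+\mathbb{G}+\mathring{\nabla}_\alpha V^\alpha\,,
\end{equation}
where
\begin{equation}
 \mathbb{G}=g^{\beta\nu}\bigl(L^\mu{}_{\gamma\mu}L^\gamma{}_{\beta\nu}-L^\mu{}_{\gamma\nu}L^\gamma{}_{\beta\mu}\bigr)\,,\qquad
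 V^\alpha=g^{\beta\nu}L^\alpha{}_{\beta\nu}-g^{\alpha\beta}L^\mu{}_{\beta\mu}\,.
\end{equation}
Parallelism means $\mathring{\nabla}_\mu E_a{}^\alpha=-L^\alpha{}_{\beta\mu}E_a{}^\beta$ and $\mathring{\nabla}_\mu e^a{}_\beta=L^\alpha{}_{\beta\mu}e^a{}_\alpha$, so
\begin{equation}\label{eq:V}
 V^\alpha=\bigl(\mathring{\nabla}^\mu e^a{}_\mu\bigr)E_a{}^\alpha+\bigl(\mathring{\nabla}_\mu E_a{}^\mu\bigr)e^{a\alpha}\,.
\end{equation}

In TEGR the frame is orthonormal, $\mathbb{G}$ is the torsion scalar $\mathbb{T}$ with the sign fixed by \eqref{eq:identity}, and $V_\mu=2T_\mu$ is twice the torsion vector. In STEGR one has $e^a=\dd\xi^a$ for affine coordinates $\xi^a$, and $\mathbb{G}$ is the nonmetricity scalar $\mathbb{Q}$. In both cases the bulk action is
\begin{equation}\label{eq:bulk}
 S_{\rm bulk}=\frac{\beta}{16\pi}\int_\Sigma\dd^{D-1}x\sqrt{-g}\;\mathbb{G}\,.
\end{equation}

We call a connection \emph{admissible} if it has a parallel coframe which is smooth outside the horizon, is independent of time, and satisfies
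\begin{equation}\label{eq:falloff}
 e^a{}_\mu=\delta^a_\mu+\lambda^a{}_\mu\,,\qquad \lambda^a{}_\mu=O(r^{3-D})
\end{equation}
in the coordinates of \eqref{eq:far}. For $D=4$ this gives the $O(r^{-2})$ torsion required in Ref.~\cite{KS}. We call an admissible connection \emph{regular} if its coframe extends smoothly and invertibly to the future horizon. Since $\mathbb{G}=O(r^{4-2D})$, the integral \eqref{eq:bulk} converges absolutely for every regular connection.

\subsection{The flux at infinity and the horizon term}

For an admissible connection, expanding $V$ at large $r$ gives
\begin{equation}
 V^i=\partial^ih^\nu{}_\nu-\partial_jh^{ij}+\partial_j\bigl(\lambda^{ij}-\lambda^{ji}\bigr)+O(r^{5-2D})\,.
\end{equation}
The divergence of an antisymmetric tensor has no flux through a closed surface, and the flux of the remainder tends to zero. By \eqref{eq:far}, the first two terms have radial component $-\mu r^{2-D}+O(r^{1-D})$. The flux of $V$ at infinity is therefore $-\mu\omega$, and its contribution to \eqref{eq:bulk} through \eqref{eq:identity} is $\beta m/(D-2)$. This is the quasilocal agreement with \eqref{eq:GHvalue}, here for any admissible connection.

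By stationarity, $\sqrt{-g}\,\mathring{\nabla}_\alpha V^\alpha=\partial_i(\sqrt{-g}\,V^i)$, and Stokes' theorem on $\Sigma$ also produces an inner term. Use coordinates $(v,u,y^A)$, with $u$ increasing outward and the horizon at $u=u_+$. Then
\begin{equation}\label{eq:split}
 S_{\rm bulk}=S_{GH}+S_H\,,\qquad
 S_H=\frac{\beta}{16\pi}\lim_{u\to u_+}\oint\dd^{D-2}y\,\sqrt{-g}\,V^u\,,
\end{equation}
whenever the limit exists.

For a regular connection the limit can be evaluated on the horizon. Normalize $u$ so that $\partial_\mu u=k_\mu$ there. Then $V^u=k^\mu V_\mu$. Moreover, $k$ is orthogonal to itself and to $\partial_A$, while $g(k,\partial_u)=1$. Computing the determinant in the basis $(k,\partial_u,\partial_A)$, which has unit determinant relative to the coordinate basis, shows that $\sqrt{-g}\,\dd^{D-2}y$ is the area element of $H$. Thus
\begin{equation}\label{eq:SH}
 S_H=\frac{\beta}{16\pi}\oint_H k^\mu V_\mu\,\dd A\,.
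\end{equation}

\section{Bulk integrals and prescriptions}\label{sect:bulk}

\subsection{A local prescription for STEGR and TEGR}\label{sect:prescription}

The normal $k$ in \eqref{eq:SH} is also tangent to the horizon. This suggests choosing a gauge in which $V$ is a gradient.

In STEGR we require the affine coordinates to be harmonic, and we denote their Jacobian by $J$:
\begin{equation}\label{eq:gaugeQ}
 \mathring{\Box}\,\xi^a=0\,,\qquad J\equiv\frac{\det(\partial_\mu\xi^a)}{\sqrt{-g}}\,.
\end{equation}
We orient the coordinates so that $J>0$. The first term of \eqref{eq:V} now vanishes. In the coordinates $\xi^a$ the volume density is $1/J$ and $E_a=\partial/\partial\xi^a$, so $\mathring{\nabla}_\mu E_a{}^\mu=-E_a(\ln J)$.

In TEGR we require that
\begin{equation}\label{eq:gaugeT}
 \mathring{\nabla}_\mu\bigl(\sqrt{J}\,E_a{}^\mu\bigr)=0\qquad\text{for all }a\,,
\end{equation}
for some time-independent function $J$ which is smooth and positive up to and including the horizon. The two terms of \eqref{eq:V} are equal in TEGR, and \eqref{eq:gaugeT} gives $\mathring{\nabla}_\mu E_a{}^\mu=-\frac12E_a(\ln J)$.

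In either theory we arrive at
\begin{equation}\label{eq:gradient}
 V_\mu=-\partial_\mu\ln J\,,\qquad \mathbb{G}=-\mathring{R}+\mathring{\Box}\ln J\,.
\end{equation}
For a regular connection $\ln J$ is smooth on the horizon and independent of $v$, so $k^\mu V_\mu=-k_{\rm rot}(\ln J)$. Since $k_{\rm rot}$ preserves the area element of the closed manifold $H$, this integrates to zero. Eqs.~\eqref{eq:split} and \eqref{eq:SH} then prove our main statement.

\emph{On any stationary black hole in $D\geq4$, every regular STEGR connection obeying \eqref{eq:gaugeQ} and every regular TEGR connection obeying \eqref{eq:gaugeT} has an absolutely convergent bulk action, with}
\begin{equation}\label{eq:main}
 S_{\rm bulk}=S_{GH}\,.
\end{equation}

The identity holds off-shell. Matter that couples only to the metric adds the same term to both sides, so the semiclassical partition functions agree as well. It remains to show that such connections exist. The essential point is that $J$ must not vanish anywhere between the horizon and infinity.

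\subsection{Static black holes in any dimension}\label{sect:static}

Let $n=D-2$ and consider
\begin{equation}\label{eq:static}
 \dd s^2=-f(u)\,\dd v^2+2\,\dd v\,\dd u+r(u)^2\dd\Omega_n^2\,,\qquad u\geq u_+\,.
\end{equation}
The functions $f$ and $r>0$ are smooth, with $f(u_+)=0$, $f'(u_+)=2\kappa$, and $f>0$ for $u>u_+$. We write $r_+=r(u_+)$. At infinity we take $f$ and $r/u$ to be smooth in $1/u$, with
\begin{equation}
 f=1-\mu u^{1-n}+O(u^{-n})\,,\qquad r/u=1+O(u^{-n})\,.
\end{equation}
They are otherwise arbitrary. The form \eqref{eq:far} is reached with $\dd t=\dd v-\dd u/f$ and a radial rescaling of relative size $O(u^{1-n})$, which does not affect \eqref{eq:falloff}. We denote the unit position vector on $S^n$ by $\hat{x}^i$ and the gradient on the unit sphere by $\nabla_S$.

In STEGR we set
\begin{equation}\label{eq:ansatzQ}
 \xi^0=v+\sigma(u)\,,\qquad \xi^i=R(u)\,\hat{x}^i\,,\qquad J=R^nR'/r^n\,,
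\end{equation}
for which
\begin{equation}\label{eq:boxstatic}
 r^n\,\mathring{\Box}\xi^0=\bigl[r^n(1+f\sigma')\bigr]'\,,\qquad
 r^n\,\mathring{\Box}\xi^i=\bigl[(r^nfR')'-n\,r^{n-2}R\bigr]\hat{x}^i\,.
\end{equation}
The first expression vanishes for $1+f\sigma'=(r_+/r)^n$. This makes $\sigma$ smooth at $u_+$ and gives $\dd\xi^0=\dd t+O(u^{-n})\,\dd u$. The second vanishes if
\begin{equation}\label{eq:volterra}
 R'(u)=\frac{n}{r^nf}\int_{u_+}^u r^{n-2}R\,\dd u'\,,\qquad R(u_+)=1\,.
\end{equation}
Because $f$ has a simple zero, this Volterra equation has a unique solution, smooth at $u_+$ and obtained by iteration. All iterates are positive, so $R>0$ and $R'>0$ for $u\geq u_+$. Hence $J>0$.

Infinity is a regular singular point with solutions $u\,[1+O(u^{1-n})]$ and $O(u^{-n})$. Since $R$ is positive and increasing, it contains the first with a positive coefficient. After a constant rescaling of $R$, condition \eqref{eq:falloff} holds, and the connection is regular.

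In TEGR we use the null vectors $X=2\partial_v+f\partial_u$ and $Y=-\partial_u$, for which $g(X,Y)=-2$. For any positive function $\chi(u)$, the frame
\begin{equation}\label{eq:ansatzT}
 E_0=\tfrac12\bigl(\chi X+\chi^{-1}Y\bigr)\,,\qquad
 E_i=\tfrac12\hat{x}^i\bigl(\chi X-\chi^{-1}Y\bigr)+r^{-1}\nabla_S\hat{x}^i
\end{equation}
is orthonormal. With ${\cal N}=r^n\sqrt{J}$, condition \eqref{eq:gaugeT} becomes
\begin{equation}\label{eq:staticT}
 \bigl[{\cal N}(\chi f-\chi^{-1})\bigr]'=0\,,\qquad
 \bigl[{\cal N}(\chi f+\chi^{-1})\bigr]'=\frac{2n{\cal N}}{r}\,.
\end{equation}
These equations are solved by
\begin{equation}
 \chi=\frac{\tanh w}{\sqrt f}\,,\qquad
 {\cal N}=\frac{\sinh w\cosh w}{\sqrt f}\,,\qquad
 w(u)=\frac n2\int_{u_+}^u\frac{\dd u'}{r\sqrt f}\,,
\end{equation}
since the two brackets in \eqref{eq:staticT} then equal $-1$ and $\cosh2w$. Both $w$ and $\sqrt f$ are $\sqrt{u-u_+}$ times a smooth positive function. Therefore $\chi$ and $J$ are smooth and positive at the horizon. At infinity $\tanh w=1+O(u^{-n})$, so $\chi=1+O(u^{1-n})$, which gives \eqref{eq:falloff}.

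We conclude that \emph{every metric \eqref{eq:static} admits regular connections in both gauges, and both give $S_{\rm bulk}=S_{GH}$.}

\subsection{Comparison with earlier prescriptions}\label{sect:comparison}

Now take \eqref{eq:ansatzQ} and \eqref{eq:ansatzT} without imposing a gauge, and define $\chi=rR'/R$ in STEGR. Eq.~\eqref{eq:V} gives the same radial component in both theories,
\begin{equation}
 V^u=f'+\frac{2nfr'}{r}-\frac nr\bigl(\chi f+\chi^{-1}\bigr)\,.
\end{equation}
In STEGR this follows from $V^u=-f(\ln J)'+\hat{x}^i\,\mathring{\Box}\xi^i/R'$ and \eqref{eq:boxstatic}. In TEGR it follows from $\mathring{\nabla}\!\cdot\!E_0=r^{-n}(r^nc_-)'$ and $\mathring{\nabla}\!\cdot\!E_i=\hat{x}^i[r^{-n}(r^nc_+)'-n/r]$, where $c_\pm=\frac12(\chi f\pm\chi^{-1})$ obey $c_+^2-c_-^2=f$. The horizon term \eqref{eq:split} is then
\begin{equation}\label{eq:SHstatic}
 S_H=\frac A4\Bigl[1-\frac{n}{2\kappa r_+}\lim_{u\to u_+}\bigl(\chi f+\chi^{-1}\bigr)\Bigr]\,.
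\end{equation}
For four-dimensional Schwarzschild, $n/(2\kappa r_+)=2$ and $A/4=\beta m/2$, and we find:
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline
$\chi$ & TEGR frame & STEGR radius $R$ & $S_H$ & $S_{\rm bulk}$\\
\hline
$f^{-1/2}$ & Kr\v{s}\v{s}\'ak--Pereira & isotropic & $+A/4$ & $\beta m$\\
$1$ & canonical (Kerr--Schild) & $r$ & $-A/4$ & $0$\\
$r/(r-m)$ & gauge \eqref{eq:gaugeT} & $r-m$ & $0$ & $\beta m/2$\\
\hline
\end{tabular}
\end{center}
The doubled and vanishing actions of the literature are thus errors of plus or minus the entropy. In the first row the horizon and infinity contribute equally, a fact left unexplained in Ref.~\cite{KPZ}. It is the Smarr relation $A/4=\beta m/2$, and it fails for charged or higher-dimensional Schwarzschild black holes.

Eq.~\eqref{eq:SHstatic} also shows why regularity is imposed in Lorentzian signature. The factor $\chi\sqrt f$ is a boost relative to the static frame, and it becomes a phase for a real Euclidean tetrad. In that case $|\chi f+\chi^{-1}|\leq2\sqrt f$, so $S_H=A/4$ for every real Euclidean tetrad of the form \eqref{eq:ansatzT}. Our frame is complex in imaginary time, as are those of Refs.~\cite{BJK,KS}, but its Lagrangian \eqref{eq:gradient} is real. In static STEGR one may replace $\xi^0$ by the harmonic function $t$. This leaves $J$ and $\mathbb{G}$ unchanged and makes the Euclidean connection real.

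\section{Kerr--Newman black holes}\label{sect:KN}

Let $a$ be the rotation parameter and $Q$ the electric charge, with $a^2+Q^2<m^2$. Define
\begin{equation}
 s=r-m\,,\qquad \rho^2=r^2+a^2\cos^2\theta\,,\qquad
 \Delta=s^2+a^2+Q^2-m^2=(r-r_+)(r-r_-)\,.
\end{equation}
In ingoing coordinates $(v,r,\theta,\varphi)$ we have $\sqrt{-g}=\rho^2\sin\theta$ and
\begin{equation}\label{eq:KN}
 \rho^2g^{\mu\nu}=-X^{(\mu}Y^{\nu)}+Z^{(\mu}\bar Z^{\nu)}\,,
\end{equation}
where now
\begin{equation}
 X=2(r^2+a^2)\partial_v+2a\partial_\varphi+\Delta\partial_r\,,\qquad
 Y=-\partial_r\,,\qquad
 Z=\partial_\theta+ia\sin\theta\,\partial_v+\frac{i}{\sin\theta}\partial_\varphi\,.
\end{equation}

\subsection{The connection in STEGR}

On time-independent functions,
\begin{equation}\label{eq:boxKN}
 \rho^2\,\mathring{\Box}=\partial_r\Delta\partial_r+2a\,\partial_r\partial_\varphi+\nabla_S^2\,,
\end{equation}
while $\rho^2\,\mathring{\Box}(v+\sigma(r))=(r^2+a^2+\Delta\sigma')'$. The Cook--Scheel coordinates \cite{CookScheel}
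\begin{equation}\label{eq:CS}
 \xi^0=v-r-2m\ln\frac{r-r_-}{2m}\,,\qquad
 \xi^1+i\xi^2=(s+ia)\sin\theta\,\ee^{i\varphi}\,,\qquad
 \xi^3=s\cos\theta
\end{equation}
are harmonic, because $\Delta'=2s$ and $\Delta\sigma'=r_+^2-r^2$. They are smooth on the horizon.

In terms of Boyer--Lindquist coordinates, and up to additive constants, $\xi^0=t+O(r^{-1})$ and $\varphi=\varphi_{BL}-a/r+O(r^{-2})$. The metric therefore has the form \eqref{eq:far} in the coordinates $\xi^a$ themselves. The $\xi^i$ are oblate spheroidal coordinates with radius $s$, so
\begin{equation}\label{eq:JKN}
 J=\frac{(r-m)^2+a^2\cos^2\theta}{r^2+a^2\cos^2\theta}\,.
\end{equation}
This is positive for $r\geq r_+$, since $r_+>m$, and the connection is regular. We show in Appendix~\ref{app:unique} that \emph{it is the only regular connection obeying \eqref{eq:gaugeQ}.}

\subsection{The connection in TEGR}

Condition \eqref{eq:gaugeT} is nonlinear in the frame, but in four dimensions it can be solved through a linear problem. Consider time-independent solutions of
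\begin{equation}\label{eq:weyl}
 \bigl(\Delta\partial_r+s+2a\partial_\varphi\bigr)p+{\cal D}_-q=0\,,\qquad
 -\partial_rq+{\cal D}_+p=0\,,\qquad
 {\cal D}_\pm=\partial_\theta+\frac{\cot\theta}{2}\pm\frac{i}{\sin\theta}\partial_\varphi\,.
\end{equation}
This is the neutral Weyl equation of Refs.~\cite{Chandra,Page} in ingoing coordinates, with the components rescaled so that regular spinors have smooth $p$ and $q$. To two solutions $(p_A,q_A)$, $A=1,2$, associate the currents
\begin{equation}\label{eq:currents}
 j_{AB}=\rho^{-2}\bigl(p_A\bar p_B\,X+q_A\bar q_B\,Y+p_A\bar q_B\,Z+q_A\bar p_B\,\bar Z\bigr)\,.
\end{equation}
They are conserved. To check this, multiply the two equations for $(p_A,q_A)$ by $\bar p_B$ and $\bar q_B$, multiply the conjugate equations for $(p_B,q_B)$ by $p_A$ and $q_A$, and add. The sum is $\rho^2\,\mathring{\nabla}_\mu j^\mu_{AB}$.

Define four real vector fields by
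\begin{equation}
 j_0=\tfrac12(j_{11}+j_{22})\,,\qquad j_1+ij_2=j_{12}\,,\qquad j_3=\tfrac12(j_{11}-j_{22})\,.
\end{equation}
By \eqref{eq:KN}, the only nonzero products of the null vectors are $g(X,Y)=-2\rho^2$ and $g(Z,\bar Z)=2\rho^2$. A vector $C_{11}X+C_{22}Y+C_{12}Z+C_{21}\bar Z$ therefore has squared norm $-4\rho^2\det C$. For the vector $y^aj_a$, with $y^a$ real, the matrix is
\begin{equation}
 C=\frac{1}{2\rho^2}\,\Psi
 \begin{pmatrix}y^0+y^3&y^1-iy^2\\ y^1+iy^2&y^0-y^3\end{pmatrix}\Psi^\dagger\,,\qquad
 \Psi=\begin{pmatrix}p_1&p_2\\ q_1&q_2\end{pmatrix}\,.
\end{equation}
Taking the determinant gives
\begin{equation}\label{eq:gram}
 g(j_a,j_b)=J\,\eta_{ab}\,,\qquad J=\frac{|\det\Psi|^2}{\rho^2}\,.
\end{equation}
Wherever $\det\Psi\neq0$, the frame $E_a=j_a/\sqrt J$ is orthonormal and obeys \eqref{eq:gaugeT}.

Substitution shows that \eqref{eq:weyl} is solved by the columns of
\begin{equation}\label{eq:Psi}
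 \Psi=\begin{pmatrix}
 \ee^{i\varphi/2}\cos\frac\theta2 & \ee^{-i\varphi/2}\sin\frac\theta2\\[3pt]
 -(s+ia)\,\ee^{i\varphi/2}\sin\frac\theta2\quad & (s-ia)\,\ee^{-i\varphi/2}\cos\frac\theta2
 \end{pmatrix}\,,\qquad \det\Psi=s-ia\cos\theta\,.
\end{equation}
Indeed, they satisfy ${\cal D}_+p=q/(s\pm ia)$ and ${\cal D}_-q=-(s\pm ia)p$, with the upper sign for the first column. The resulting function $J$ is again \eqref{eq:JKN}, so it has no zeros for $r\geq r_+$. With $\zeta=\sin\theta\,\ee^{i\varphi}$, the currents are
\begin{equation}\label{eq:frame}
 \begin{split}
 j_0&=\partial_v-\frac{m^2-Q^2}{2\rho^2}\,\partial_r\,,\\
 j_1+ij_2&=\frac{\zeta}{2\rho^2}\Bigl[X+(s+ia)^2\partial_r+2ia(s+ia)\partial_v\Bigr]+\frac{s+ia}{\rho^2}\,\nabla_S\zeta\,,\\
 j_3&=\frac{\cos\theta}{2\rho^2}\Bigl[X+(s^2+a^2)\partial_r\Bigr]+\frac{s}{\rho^2}\,\nabla_S\cos\theta\,.
 \end{split}
\end{equation}

These fields are smooth on the rotation axis and on the horizon. At large $r$ they approach $\partial_v$ and $\hat{x}^i(\partial_v+\partial_r)+r^{-1}\nabla_S\hat{x}^i$, the Cartesian frame of flat space in advanced time. The vectors $\partial/\partial\xi^a$ of \eqref{eq:CS} have the same limit, and in both cases the relative corrections are power series in $1/r$. Thus \eqref{eq:falloff} holds and the connection is regular. Appendix~\ref{app:unique} shows that \emph{it is the only connection generated by stationary Weyl spinors which are regular on the future horizon and have bounded currents.}

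\subsection{Thermodynamics}

Since $\mathring{R}=0$ and both theories lead to the same $J$, Eq.~\eqref{eq:gradient} gives the pointwise equality
\begin{equation}
 \mathbb{T}=\mathbb{Q}=\mathring{\Box}\ln\frac{(r-m)^2+a^2\cos^2\theta}{r^2+a^2\cos^2\theta}\,.
\end{equation}
For Schwarzschild this is the positive function $2m^2/[r^2(r-m)^2]$. As a check of \eqref{eq:main}, the integral over $r_+\leq r\leq r_0$ can be done in closed form:
\begin{equation}
 S_{\rm bulk}(r_0)=\frac\beta8\int_{-1}^1\dd\cos\theta\,\Bigl[\Delta\,\partial_r\ln J\Bigr]_{r_+}^{r_0}
 =\frac{\beta\,\Delta(r_0)}{2a}\Bigl(\arctan\frac{a}{r_0-m}-\arctan\frac{a}{r_0}\Bigr)\,.
\end{equation}
It tends to $\beta m/2$ as $r_0\to\infty$.

Let $\Omega_H=a/(r_+^2+a^2)$ and $\Phi_H=Qr_+/(r_+^2+a^2)$. At fixed potential the Maxwell action is $-\beta\Phi_HQ/2$ \cite{GH}. Using the Smarr relation, the logarithm of the grand canonical partition function ${\cal Z}$ is given by
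\begin{equation}
 -\ln{\cal Z}=\frac\beta2\bigl(m-\Phi_HQ\bigr)=\beta\bigl(m-\Omega_H\,ma-\Phi_HQ\bigr)-\frac A4\,.
\end{equation}
This is the Gibbons--Hawking result, with energy $m$, angular momentum $ma$, charge $Q$ and entropy $A/4$.

\section{Myers--Perry black holes in STEGR}\label{sect:MP}

In higher dimensions the harmonic coordinates are in general not elementary, and their Jacobian can vanish. We now determine when this happens.

Write $D=2N+1+\epsilon$ with $\epsilon\in\{0,1\}$. Parametrize flat space by complex coordinates $z_j=(r+ia_j)\zeta_j$, $j=1,\dots,N$. If $\epsilon=1$, add a real coordinate $z_0=r\zeta_0$, set $a_0=0$, and include $j=0$ in sums. The angles obey $\sum_j|\zeta_j|^2=1$. Define
\begin{equation}
 P=r^{\epsilon-1}\prod_{j=1}^N(r^2+a_j^2)\,,\qquad \Delta=P-\mu r\,,\qquad
 F=\sum_j\frac{r^2|\zeta_j|^2}{r^2+a_j^2}\,.
\end{equation}
The Kerr--Schild form of the metric \cite{MP} is
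\begin{equation}
 g^{\mu\nu}=\eta^{\mu\nu}-\frac{\mu r}{PF}\,\ell^\mu\ell^\nu\,,\qquad \ell=\partial_r-\partial_v\,,
\end{equation}
where $v$ is the time of the flat metric and $\partial_r$ acts at fixed $\zeta_j$. The volume density relative to the round sphere is $PF$. The horizon is at the largest root $r_+>0$ of $\Delta$, and $\kappa=\Delta'(r_+)/(2\mu r_+)$ is assumed positive.

We look for harmonic coordinates of the separable form
\begin{equation}\label{eq:ansatzMP}
 \xi^0=v+\sigma(r)\,,\qquad \Xi_j=R_j(r)\,\zeta_j\,,
\end{equation}
where the real and imaginary parts of the $\Xi_j$ are the spatial affine coordinates, and $R_0$ is real. Since $PF\,\mathring{\Box}\xi^0=\mu+(\Delta\sigma')'$, the solution smooth at the horizon has $\Delta\sigma'=-\mu(r-r_+)$. The Boyer--Lindquist time obeys $\dd t=\dd v-\mu r\,\dd r/\Delta$, so $\dd\xi^0-\dd t=O(r^{2-D})\,\dd r$.

For the spatial coordinates we fix $j$ and drop the index. Differentiating $\sum_l|z_l|^2/(r^2+a_l^2)=1$ gives the flat gradient
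\begin{equation}
 F\,\nabla r=\partial_r+\sum_l\frac{a_l}{r^2+a_l^2}\,\partial_{\varphi_l}\,,\qquad \varphi_l=\arg\zeta_l\,.
\end{equation}
Hence $\nabla r\cdot\nabla z=rz/[F(r^2+a^2)]$, and the flat Laplacian of a function $G(r)$ is $(PG')'/(PF)$. Writing $\Xi=Gz$, that is $R=(r+ia)G$, the equation $\mathring{\Box}\,\Xi=0$ becomes
\begin{equation}\label{eq:G}
 \bigl[P(r^2+a^2)G'\bigr]'=(r-ia)\,(\mu rR')'\,.
\end{equation}
With $B=P/(r^2+a^2)$ and $b=rB$, this is equivalent to
\begin{equation}\label{eq:radial}
 (\Delta R')'+2iaBR'+\bigl(iaB'-b'-B\bigr)R=0\,.
\end{equation}
The exponents at $r_+$ are $0$ and $-2iaB/\Delta'$. The smooth solution is therefore unique up to scale, and $R(r_+)\neq0$.

The map $(r,\zeta)\mapsto(R_j\zeta_j)$ applies the diagonal matrix ${\rm diag}(R_j)$ to the unit sphere. Its Jacobian is the real determinant of this matrix times the normal component of the vector $(R_j'\zeta_j/R_j)$. With $W_j=|R_j|^2$, we obtain
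\begin{equation}\label{eq:JMP}
 J=\frac{R_0^{\,\epsilon}\,W_1\cdots W_N}{PF}\sum_j|\zeta_j|^2\,\frac{W_j'}{2W_j}\,.
\end{equation}
For $j=0$, Eq.~\eqref{eq:radial} reads $(\Delta R_0')'=P'R_0/r$. Taking $R_0(r_+)>0$, it gives $R_0,R_0'>0$ as in \eqref{eq:volterra}. For $j\geq1$, we prove in Appendix~\ref{app:mono} that $W_j'>0$ on all of $[r_+,\infty)$ if
\begin{equation}\label{eq:criterion}
 2\kappa r_+>\frac{a_j^2-r_+^2}{a_j^2+r_+^2}\,,
\end{equation}
and that $W_j'(r_+)\leq0$ otherwise.

Suppose that \eqref{eq:criterion} holds for every $j$. Then $J>0$ everywhere. Infinity is a regular singular point of \eqref{eq:G}, with solutions $1+O(r^{3-D})$ and $O(r^{1-D})$. Since $W_j$ increases, the first is present, and a constant rescaling gives $\Xi_j=z_j[1+O(r^{3-D})]$. The coordinates of \eqref{eq:far} differ from the $z_j$ by a radial rescaling of the same order, so \eqref{eq:falloff} holds.

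Conversely, suppose that \eqref{eq:criterion} fails for some $j$. Then \eqref{eq:JMP} gives $J\leq0$ at the horizon points with $|\zeta_j|=1$, whereas admissibility requires $J>0$ far away. The coframe must degenerate somewhere.

We have shown that \emph{the separable harmonic coordinates define a regular connection if and only if \eqref{eq:criterion} holds for all $j$, in which case $S_{\rm bulk}=\beta m/(D-2)$.}

The criterion is automatic if all $|a_j|\leq r_+$. With a single spin one has $2\kappa r_+=D-5+2r_+^2/(r_+^2+a^2)$. The criterion then holds for arbitrarily large spin in $D\geq6$, while in $D=5$ it requires $a^2<3r_+^2$.

\section{Conclusions}\label{sect:conclusions}

The teleparallel bulk action differs from the Gibbons--Hawking action by a horizon flux, and a local gauge condition removes this flux for connections regular on the future horizon. The free energy is then a convergent integral of the Lagrangian over the exterior. The mismatch found in earlier work is thus a property of the connections that were used, and no information about the interior is needed to remove it.

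We have constructed the required connections in both theories for static spherical black holes in any dimension and for the whole nonextremal Kerr--Newman family. In STEGR we have also done so for Myers--Perry black holes in the range \eqref{eq:criterion}.

The identity \eqref{eq:main} applies to any stationary black hole on which one of the gauges can be reached, but we have not proved existence in that generality. The five-dimensional example shows that harmonic coordinates can degenerate. Rotating black holes in higher-dimensional TEGR, extremal horizons and a cosmological constant remain open. A natural next case is that of the rotating supergravity black holes, whose harmonic coordinates are known \cite{CGPW}.

\appendix

\section{Uniqueness of the Kerr--Newman connections}\label{app:unique}

The dependence of harmonic coordinates on boundary conditions is discussed in Ref.~\cite{BicakKatz}. Here we prove the statements needed above.

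Consider a regular STEGR connection obeying \eqref{eq:gaugeQ}. The exterior is simply connected, so its affine coordinates are globally defined. Their $v$ derivatives are constant, because the coframe is stationary. Subtracting from any of them a multiple of the $\xi^0$ in \eqref{eq:CS} leaves a time-independent harmonic function, smooth at the horizon and $O(r)$ at infinity. By \eqref{eq:boxKN}, its coefficient along the spherical harmonic $Y_{l\nu}$ satisfies
\begin{equation}
 (\Delta R')'+2ia\nu R'-l(l+1)R=0\,.
\end{equation}
The exponents at $r_+$ are $0$ and $-2ia\nu/\Delta'(r_+)$, with a logarithm if they coincide. The smooth solution is thus unique up to scale.

The operator maps $r^d$ to $[d(d+1)-l(l+1)]r^d$ plus lower nonnegative powers. It therefore annihilates a polynomial of degree exactly $l$, which must be the smooth solution. Linear growth allows only $l=0,1$, that is, constants and the $\xi^i$. The affine coordinates are then constant affine combinations of \eqref{eq:CS}, and they define the same connection.

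For the spinors, eliminate $p$ from \eqref{eq:weyl} and expand $q$ in spherical harmonics of spin weight $1/2$. On these, $-{\cal D}_+{\cal D}_-$ has eigenvalues $l^2$ with $l=1,2,\dots$, and the azimuthal numbers are half-integers with $|\nu|\leq l-\frac12$. The radial coefficients satisfy
\begin{equation}
 \Delta R''+(s+2ia\nu)R'-l^2R=0\,.
\end{equation}
The exponents at $r_+$ are $0$ and $\frac12-2ia\nu/\Delta'(r_+)$. The operator maps $r^d$ to $(d^2-l^2)r^d$ plus lower powers, so the smooth solution is again a polynomial of degree exactly $l$.

At large $r$ the time component of the current is comparable to $|p|^2+|q|^2/r^2$. A bounded current therefore requires $q=O(r)$, which leaves $l=1$ and $\nu=\pm\frac12$. Since ${\cal D}_+$ has no kernel on smooth spinors of the sphere, $q$ determines $p$. The solution space is thus spanned by the columns of \eqref{eq:Psi}. A change of basis acts on the $j_a$ by a constant scale and a constant Lorentz transformation, and leaves the connection unchanged.

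\section{Monotonicity of the Myers--Perry radial functions}\label{app:mono}

We use the third-order equation for the squared modulus of a solution, in the spirit of Hartman's monotonicity theorems \cite{Hartman}. Fix $j\geq1$ and let a dot denote $\Delta\,\dd/\dd r$. Multiplying \eqref{eq:radial} by $\Delta$ gives
\begin{equation}
 \Bigl(\Delta\frac{\dd}{\dd r}+iaB\Bigr)^2R=UR\,,\qquad
 U=\Delta(b'+B)-a^2B^2=\Delta b'+b(b-\mu)\,.
\end{equation}
Since $U$ is real, $W=|R|^2$ satisfies $\ddot W=2|\dot R+iaBR|^2+2UW$, and hence
\begin{equation}\label{eq:third}
 \dddot W=4U\dot W+2\dot UW\,.
\end{equation}
We shall also need
\begin{equation}\label{eq:Uprime}
 U'=b'\,\Theta+\Delta b''\,,\qquad \Theta=\Delta'+2b-\mu\,.
\end{equation}

The function $b=r^\epsilon\prod_{l\geq1,\,l\neq j}(r^2+a_l^2)$ is a nonconstant polynomial with nonnegative coefficients. Thus $b'>0$ and $b'',b'''\geq0$ for $r>0$. The function $P$ is a nonnegative combination of integer powers of $r$, all of them convex. Hence $\Delta''\geq0$, and $\Delta'>0$ for $r\geq r_+$.

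Dividing \eqref{eq:third} by $\Delta$ and letting $r\to r_+$, we find
\begin{equation}
 \bigl(\Delta'^2+4a^2B^2\bigr)W'=2b'\,\Theta\,W\quad\text{at }r=r_+\,,\qquad
 \Theta(r_+)=\mu\Bigl(2\kappa r_+-\frac{a^2-r_+^2}{a^2+r_+^2}\Bigr)\,.
\end{equation}
So $W'(r_+)>0$ exactly when \eqref{eq:criterion} holds.

Assume that it does. Since $\Theta'=\Delta''+2b'>0$, we have $\Theta>0$ for all $r\geq r_+$. Every factor in the expression \eqref{eq:Uprime} for $U'$ is then nonnegative and nondecreasing, and $b'\Theta>0$. It follows that $\dot U>0$ and $\ddot U=\Delta(\Delta'U'+\Delta U'')>0$ outside the horizon. Now consider
\begin{equation}
 {\cal E}=\tfrac12\ddot W^2-2U\dot W^2-2\dot UW\dot W\,.
\end{equation}
It vanishes at $r_+$, because every dotted quantity contains a factor $\Delta$. By \eqref{eq:third},
\begin{equation}\label{eq:Edot}
 \dot{\cal E}=-4\dot U\dot W^2-2\ddot UW\dot W\,.
\end{equation}
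Suppose that $W'$ has a first zero at $r_1>r_+$. On $(r_+,r_1)$ both $W$ and $\dot W$ are positive, so \eqref{eq:Edot} gives ${\cal E}(r_1)<0$. But $\dot W(r_1)=0$ implies ${\cal E}(r_1)=\frac12\ddot W(r_1)^2\geq0$, a contradiction. Therefore $W'>0$ for all $r\geq r_+$.

\end{document}
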